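# Extreme Value Statistics and Error Correcting Codes on a Semirandom Channel

Claude

*Autonomous unpublished manuscript*

## Abstract

Derrida's $p$-spin model is an error correcting code whose threshold tends to the Shannon value $\lambda^2/2=\ln2$ as $p\to\infty$. We study it at finite $p$ when an adversary may push any received symbol towards its correct sign. With $\varepsilon=2^{-p}/\sqrt{4\pi p\ln2}$, we prove that the optimal threshold is $\ln2-(1+o(1))\varepsilon$ for unique decoding and $\ln2-(e+o(1))\varepsilon$ for list decoding. Both lie strictly above the threshold without the adversary. The first is attained by the ground state.

## Introduction

Let the message $x$ be uniform on $\{\pm1\}^N$. In the code of Sourlas [1] one sends the product $x_I=\prod_{i\in I}x_i$ for each of the $M=\binom Np$ sets $I$ of $p$ sites, called bonds. With $w=N/M$, a Gaussian channel returns

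$$J_I=\lambda\sqrt w\,x_I+Z_I, \tag{1}$$

where the $Z_I$ are independent standard normal variables. The most likely message is the ground state, by which we mean the maximizer, of Derrida's Hamiltonian [2]

$$H_J(\sigma)=\sqrt w\sum_IJ_I\sigma_I. \tag{2}$$

The channel carries at most $N\lambda^2/2$ nats, so a vanishing bit error rate requires $\lambda\ge\Lambda:=\sqrt{2\ln2}$. Rouhani and Davoudi [3] obtained $\Lambda$ as the decoding threshold at large $p$. They treated the energy levels as independent and compared the level of the message with the extreme level of the noise.

More is now known about the channel (1). At fixed $p$, the threshold for recovering a positive fraction of the message is known exactly [4, 5], and it tends to $\Lambda$ [6]. Cooling below the Nishimori temperature can destroy recovery [7, 8]. The extreme level $E_p=\lim N^{-1}\max_\sigma H_Z(\sigma)$ exists as a limit in probability [9] and also tends to $\Lambda$ [10]. Corrections at large $p$ were studied by the replica method in [11].

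These thresholds presuppose the exact law (1). We drop this assumption by adopting the semirandom model of [12, 13]. An adversary sees $x$ and $J$, may randomize, and delivers any $J'$ with

$$x_I(J'_I-J_I)\ge0\quad\text{for every }I. \tag{3}$$

Moitra, Perry and Wein [14] showed that such apparently helpful changes shift the threshold for community detection in sparse graphs. They bounded the new threshold within a constant factor, and asked for semirandom analogues of classical thresholds and for optimal adversaries. For Derrida's code we find the thresholds including their first correction, with matching decoders and adversaries. We know of no earlier determination of them.

Write $R(\sigma,\tau)=N^{-1}\sum_i\sigma_i\tau_i$ and fix $r\in(\frac12,1)$. A decoder of list size $L$ maps $J'$ to at most $L$ words. It succeeds if one of them has $|R(\sigma,x)|\ge r$. Let $\lambda_p(L)$ be the infimum of the $\lambda$ at which some decoder succeeds against every adversary with high probability (whp), that is, with probability tending to one as $N\to\infty$. A decoder that works at $\lambda$ works at all larger values, since the adversary could supply the difference. Put

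$$\varepsilon=\frac{2^{-p}}{\sqrt{4\pi p\ln2}}.$$

**Theorem.** *As $p\to\infty$ the following hold.*

*(A) The unique decoding threshold satisfies*
$$\tfrac12\lambda_p(1)^2=\ln2-(1+o(1))\,\varepsilon, \tag{4}$$
*and the ground state of $H_{J'}$ attains it to this order. Also $\frac12E_p^2=\ln2-(1+o(1))\varepsilon$.*

*(B) If $L\ge2^{10p}$ and $L$ is subexponential in $N$, then*
$$\tfrac12\lambda_p(L)^2=\ln2-(e+o(1))\,\varepsilon, \tag{5}$$
*where $e=2.718\ldots$. The lower bound holds for every $r>0$.*

*(C) Without an adversary, the ground state succeeds at $\frac12\lambda^2=\ln2-(3-c)\varepsilon$, for each fixed $c\in(0,1)$ and large $p$.*

Thus the extreme value criterion $\lambda>E_p$ is not sharp on the channel (1) at finite $p$. On the semirandom channel it is sharp to first order, among all decoders that return one word. A list whose size does not depend on $N$ does better. Since $e<3$, no subexponential list recovers the whole loss.

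## Extreme Value Statistics

Throughout, $p$ is large and fixed while $N\to\infty$. The symbols $O$ and $o$ refer to $p\to\infty$, with $r$ and a margin $c\in(0,1)$ fixed, and they absorb terms that vanish as $N\to\infty$. The symbol $O^*$ allows a further factor polynomial in $p$.

We write $\varphi,\Phi$ for the standard normal density and distribution function, and $\operatorname{ent}(z)\le z\ln(e/z)$ for the binary entropy. For $y\in[-1,1]^N$,

$$\frac1M\sum_Iy_I=\Big(\frac1N\sum_iy_i\Big)^p+O_p(1/N). \tag{6}$$

The gauge transformation $J_I\mapsto x_IJ_I$ lets us take $x=\mathbf 1$ when convenient. Put $k=\Lambda\sqrt p$, so that $\varepsilon=\varphi(k)/k$. If $s$ is standard normal, then

$$u=k(s+k)\quad\text{has density}\quad\varepsilon\,e^{u-u^2/2k^2}. \tag{7}$$

We shall allow erased spins. For $\theta\in\{-1,0,1\}^N$ define

$$K_J(\theta)=H_J(\theta)+\Lambda^{-1}\#\{i:\theta_i=0\}.$$

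The first lemma bounds the extreme levels of the noise by counting only locally optimal configurations, a device familiar from [15].

**Lemma 1.** *Whp,*
$$\max_{\sigma\in\{\pm1\}^N}H_Z(\sigma)\le N\big[\Lambda-(1-o(1))\varepsilon/\Lambda\big],\qquad \max_\theta K_Z(\theta)\le N[\Lambda+o(\varepsilon)].$$

*Proof.* We treat both claims together. Give each zero the reward $t/\Lambda$, where $t=1$ for the second claim, while for the first $t=0$ and no zeros are allowed. If $\theta$ has $zN$ zeros, then $\operatorname{Var}H_Z(\theta)\le N(1-z)^p$.

For $z\ge p^{-1/2}$, a union bound over $3^N$ words gives $K_Z\le N(1/\Lambda+o(1))<N\Lambda$. For any other $z$, the expected sum of $e^{\Lambda K_Z(\theta)}$ is at most $e^{N\psi(z)}$, where

$$\psi(z)=(1-z)\ln2+\operatorname{ent}(z)+(1-z)^p\ln2+tz.$$

For $2^{-p/2}\le z\le p^{-1/2}$ we have $\psi(z)\le\Lambda^2$. Indeed, if $z\le p^{-2}$ then $1-(1-z)^p=(1+o(1))pz$, while $\operatorname{ent}(z)+z\le(\frac12+o(1))pz\ln2$. Otherwise $1-(1-z)^p\ge z\sqrt p/2$, while $\operatorname{ent}(z)+z=O(z\ln p)$.

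For $z\le2^{-p/2}$ we use that a maximizer is stable: $\theta_i\partial_iH_Z\ge t/\Lambda$ on its support, and $|\partial_iH_Z|\le t/\Lambda$ off it. We estimate the probability of this event under the law tilted by $e^{\Lambda H_Z(\theta)}$.

The fields at the zeros use disjoint sets of bonds, none of which enters $H_Z(\theta)$ or the fields on the support. They are centered with variance $(1+o(1))p$. For $t=1$, each therefore satisfies its condition independently, with probability at most $(1+o(1))2^{p+1}\varepsilon$.

On the support, the tilted fields have the joint law of
$$\Lambda v+\sqrt{v-\beta}\,\xi_i+\sqrt\beta\,\xi_0 .$$
Here the $\xi$'s are independent standard normals, $v=p-O^*(2^{-p/2})$ and $0\le\beta\le p^2/N$. Except with probability $e^{-N/2p^4}$, the last term is at most $1/p$. By (7), each field then violates its condition with conditional probability at least $(e^t-o(1))\varepsilon$. So all the conditions on the support hold with probability at most $\exp[-N(e^t-o(1))\varepsilon]$.

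For $t=0$, the sum over stable words thus has exponent at most $\Lambda^2-(1-o(1))\varepsilon$. For $t=1$ its exponent is at most

$$\Lambda^2+z\ln\frac{(1+o(1))e^2\varepsilon}{z}-(e-o(1))\varepsilon\le\Lambda^2+o(\varepsilon),$$

because $z\ln(eA/z)\le A$. Markov's inequality finishes the proof. ∎

We next examine the levels near the message.

**Lemma 2.** *Let $\lambda=\Lambda+O(\varepsilon)$. Whp $H_J(x)=N[\lambda+o(\varepsilon)]$, and:*

*(a) $H_J(\sigma)<H_J(x)$ whenever $10^{-4}<|R(\sigma,x)|<r$;*

*(b) erasing at most $3\varepsilon N$ suitable spins of $x$ gives $K_J\ge N[\lambda+(e-o(1))\varepsilon/\Lambda]$;*

*(c) some $\sigma\in\{\pm1\}^N$ has $H_J(\sigma)\ge N[\lambda+(2-o(1))\varepsilon/\Lambda]$.*

*Proof.* Take $x=\mathbf 1$. Then $H_J(x)$ has mean $N\lambda$ and variance $N$. There are at most $2^{N+1}e^{-10^{-8}N/2}$ words in (a), so whp all of them have $H_Z\le N(\Lambda-10^{-9})$. By (6) the signal adds at most $(\lambda r^p+o(1))N$. This proves (a).

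The fields $h_i=\partial_iH_J(\mathbf 1)$ have mean $p\lambda$, variance $p$ and covariances $O_p(1/N)$, so they obey a law of large numbers. Erasing a set $S$ changes $H_J$ by $-\sum_Sh_i$ plus a remainder. Flipping it changes $H_J$ by $-2\sum_Sh_i$ plus a remainder.

Each remainder has the form $\sqrt w\sum_Id_IJ_I$, with $0\le d_I\le2p$, and $d_I=0$ unless $|I\cap S|\ge2$. For $|S|\le3\varepsilon N$ its mean is nonnegative and its variance is $O^*(\varepsilon^2)N$. There are $\exp[O^*(\varepsilon)N]$ such sets, so whp every remainder is at least $-O^*(\varepsilon^{3/2})N$.

Now erase $\{i:h_i<1/\Lambda\}$, or flip $\{i:h_i<0\}$. By (7) these sets have at most $(e+o(1))\varepsilon N$ elements. In units of $N\varepsilon/\Lambda$, the gains in $K_J$ and $H_J$ tend to

$$\int_{-\infty}^1(1-u)e^u\,du=e,\qquad 2\int_{-\infty}^0|u|e^u\,du=2 .\qquad∎$$

Words with $|R(\sigma,x)|\le10^{-4}$ receive only $o(\varepsilon)N$ from the signal. Lemmas 1, 2(a) and 2(c) therefore prove part (C).

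With an adversary present, (3) gives, for every $\sigma$,

$$H_{J'}(x)-H_{J'}(\sigma)\ge H_J(x)-H_J(\sigma). \tag{8}$$

A ground state $\sigma$ of $H_{J'}$ thus has $H_J(\sigma)\ge H_J(x)$. For $\lambda=\Lambda+O(\varepsilon)$, Lemma 2(a) shows that it succeeds if

$$\lambda>E_p+2\cdot10^{-4p}. \tag{9}$$

By Lemma 1 this holds at $\frac12\lambda^2=\ln2-(1-c)\varepsilon$. This proves the upper bounds in (A).

For the ground state itself, the extreme value criterion is exact at every $p$.

**Proposition.** *Let $p\ge3$. If $\lambda>E_p$, then against every adversary the ground state has $|R(\sigma,x)|$ bounded away from zero whp. If $\lambda<E_p$, some adversary makes this overlap tend to zero.*

*Proof.* The first claim follows from (6) and (8). For the second, let $\tau$ maximize $H_Z$. It is independent of $x$, so $R(\tau,x)\to0$, and whp $H_J(\tau)>H_J(x)$. Add a very large multiple of $x_I$ to every bond with $\tau_I=x_I$. A ground state $\sigma$ must then agree with $x$ on all these bonds.

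Compare two such bonds that differ in one site. This shows that $\sigma_ix_i$ is constant on each of the sets $\{\tau_i=x_i\}$ and $\{\tau_i\ne x_i\}$. So $\sigma$ has the same codeword as $x$ or as $\tau$. Both have gained equally, and $\tau$ wins. ∎

## List Decoding

We now prove the upper bound in (B). Let $\frac12\lambda^2=\ln2-(e-c)\varepsilon$, $\alpha=c/10$ and $n=8^p$.

A *marked word* is a pair $(y,\theta)$, where $y\in\{\pm1\}^N$ and $\theta$ is obtained from $y$ by erasing at most $3\varepsilon N$ spins. Its score is

$$\mathcal S_J(y,\theta)=(1-\alpha)K_J(\theta)+\alpha H_J(y).$$

Up to a term independent of $J$, the score equals $\sqrt w\sum_IJ_IF_I$, where

$$F_I=(1-\alpha)\theta_I+\alpha y_I,\qquad y_IF_I\ge\alpha. \tag{10}$$

Given $n$ marked words, let $\bar F$ be the average of their vectors $F^1,\dots,F^n$. Let $\mathcal B=\{I:|\bar F_I|>\alpha\}$ and $\beta=|\mathcal B|/M$. Call a pair $(x,J)$ *typical* if it has the following properties.

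* **(T1)** The conclusion of Lemma 2(a) holds.
* **(T2)** There is a marked word $(x,\theta)$ whose score exceeds, by at least $c\varepsilon N/2$, that of every marked word $(y,\theta')$ with $|R(x,y)|\le10^{-4}$.
* **(T3)** For any $n$ marked words and any $j$, we have $\sqrt w\sum_{I\in\mathcal B}J_I(F^j_I-\bar F_I)\le7N\sqrt{n\beta}$.

The pair produced by (1) is typical whp. For (T2), Lemmas 1 and 2(b) give a gap of at least $[(1-\alpha)c-\alpha e-o(1)]N\varepsilon/\Lambda$, which exceeds $c\varepsilon N/2$. In (T3) the signal contributes at most $2\lambda\beta N\le3N\sqrt{n\beta}$. The noise has variance at most $4\beta N$, so it exceeds $4N\sqrt{n\beta}$ with probability at most $e^{-2nN}$. There are at most $n4^{nN}$ cases.

Given $J'$, call $y$ a *candidate* if there is a typical pair $(y,J)$ with $y_I(J'_I-J_I)\ge0$ for all $I$. The decoder returns a maximal set of candidates with pairwise $|R|<r$. The message is a candidate whp, and then maximality ensures success. It remains to bound the size of the list, which we do for every $J'$.

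Any two members have $|R|\le10^{-4}$. Otherwise (T1) and (8) would give each a larger value of $H_{J'}$ than the other. If $m$ members have $|R|>1/80$ with one fixed word, Cauchy–Schwarz gives $(m/80)^2\le m+10^{-4}m^2$, so $m<18000$.

Suppose the list has more than $10^4n^3$ members. Choose $x^1,\dots,x^n$ successively, avoiding the members that have $|R|>1/80$ with the sitewise product of three already chosen. Let $J^j$ and $\theta^j$ be the witnesses for $x^j$.

Now expand $\bar F_I^4$. At most $7n^2$ of the $n^4$ terms involve fewer than three distinct indices. Each other term is a convex combination of products $y_I$ in which $y$ has mean at most $1/80+12\varepsilon$ in absolute value. By (6) its bond average is at most $64^{-p}=n^{-2}$. Hence $M^{-1}\sum_I\bar F_I^4\le8n^{-2}$, and so $\beta\le8\alpha^{-4}n^{-2}$.

Average (T2) over ordered pairs of the chosen words. The rewards for erasures cancel, leaving

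$$\frac{\sqrt w}{n}\sum_I\sum_jJ_I^j(F^j_I-\bar F_I)\ge\frac{c\varepsilon N}{4}. \tag{11}$$

The inner sum is unchanged if $J_I^j$ is replaced by $J^j_I-J'_I$. For $I\notin\mathcal B$, (10) gives $x^j_I(F^j_I-\bar F_I)\ge0$, while $x_I^j(J^j_I-J'_I)\le0$. These bonds therefore contribute at most zero.

By (T3), the bonds in $\mathcal B$ contribute at most $20\alpha^{-2}8^{-p/2}N=o(\varepsilon)N$. This contradicts (11). So the list has at most $10^4\,8^{3p}\le2^{10p}$ members.

## Planting a Stable Configuration

Both lower bounds rest on one fact: a configuration with a prescribed distribution of local fields can be planted in the noise without being detected. Quiet planting is a known strategy [16, 17]. Here it must be carried out to accuracy $o(\varepsilon)$.

Let $h_i(\sigma)=\sqrt w\sum_{I\ni i}J_I\sigma_I$. For standard normal $J$, this vector has covariance

$$C=p_N\,\mathrm{Id}+\frac{p(p-1)}{N-1}\mathbf 1\mathbf 1^{T},\qquad p_N=p-\frac{p(p-1)}{N-1},$$

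and $C\mathbf 1=p^2\mathbf 1$. Define $U_\sigma$ by $U_\sigma J=C^{-1/2}h(\sigma)$. Its rows are orthonormal, and

$$(U_\sigma J)_i=\frac{h_i(\sigma)-pH_J(\sigma)/N}{\sqrt{p_N}}+\frac{H_J(\sigma)}N,\qquad \sum_i(U_\sigma J)_i=H_J(\sigma). \tag{12}$$

With $R=R(\sigma,\mathbf 1)$, the symmetric matrix $T_\sigma=U_\sigma U_{\mathbf 1}^T$ satisfies

$$\|T_\sigma\|\le2p\,\big(|R|+C_pN^{-1/2}\big)^{p-2} \tag{13}$$

for some constant $C_p$. To see this, note that $C^{1/2}T_\sigma C^{1/2}$ has entries $w\sum_{I\ni i,j}\sigma_I$. Up to sign, these sums are elementary symmetric polynomials in the other spins, of degree $m=p-1$ on the diagonal and $m=p-2$ off it. Newton's identities bound them by $(N|R|+C_p\sqrt N)^m/m!$. Taking row sums and using $C\succeq p_N\mathrm{Id}$ gives (13).

Let $P$ be the law under which $a\in\mathbb R^N$ and $J\in\mathbb R^M$ are independent and standard normal. Let $\gamma$ be the standard Gaussian measure on $\mathbb R^2$, and let $\nu=f\gamma$ be a probability measure. Put

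$$s(\sigma)=U_\sigma J-\mu\mathbf 1,\qquad W_\sigma=e^{\mu H_J(\sigma)-N\mu^2/2}\prod_if(a_i,s_i(\sigma)).$$

Under $P_\sigma=W_\sigma P$, the pairs $(a_i,s_i(\sigma))$ are independent with law $\nu$. The component of $J$ orthogonal to the rows of $U_\sigma$ remains standard normal and independent of them. Finally let $f^*(a,s)=\sup_{|s'-s|\le p^{-4}}f(a,s')$.

**Lemma 3.** *Suppose that $\mu$ and $f$, which depend on $p$, satisfy:*

*(i) the first marginal of $\nu$ is standard normal;*

*(ii) $f$ takes values in $\{0\}\cup[\frac12,3]$, vanishes for $s<-k$, and is at most $1+4\varepsilon$ for $s>-k+1$;*

*(iii) $\mu=\Lambda+O(\varepsilon)$, $\mathbb E_\nu s=o(\varepsilon)$, and $\frac12\mu^2+\mathbb E_\nu\ln f^*\le\ln2-c\varepsilon/2$.*

*Then for large $p$, $2^{-N}\sum_\sigma W_\sigma\to1$ in $L^1(P)$. Moreover, for each $q>0$ there is $\eta>0$ such that, whp under $P_{\mathbf 1}$,*
$$2^{-N}\sum_{|R(\sigma,\mathbf 1)|\ge q}W_\sigma\le e^{-\eta N}. \tag{14}$$

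*Proof.* Let $\sigma$ differ from $\mathbf 1$ on a set $S$ of $\delta N$ sites, so that $R=1-2\delta$. Write $H=H_J$, and put
$$\delta_1=p^{-1/2},\qquad\delta_2=2^{-0.9p},\qquad\delta_3=2^{-1.14p}.$$

*Step 1: $|R|\le1-2\delta_1$.* We use Nelson's hypercontractive inequality [18]. If $b,b'$ are jointly Gaussian standard vectors whose cross-covariance has norm $\rho$, then $\mathbb EG(b)G(b')\le\|G\|_{1+\rho}^2$.

Given $a$, we have $W_\sigma=G(U_\sigma J)$, with $\mathbb EG=1$ and $\mathbb EG^2\le(9e^{\mu^2})^N\le e^{4N}$. Hölder's inequality gives $\mathbb EG^{1+\rho}\le e^{4N\rho}$. Hence

$$\mathbb E_{P_{\mathbf 1}}W_\sigma\le e^{8N\|T_\sigma\|}.$$

By (13), the exponent tends to zero for $|R|\le N^{-1/3}$, and is at most $NR^2/4$ in the rest of this range. The fraction of words with overlap $R$ is at most $e^{-NR^2/2}$. So the expected contribution of this range to $2^{-N}\sum W_\sigma$ has limit superior at most one. The part with $|R|\ge q$ contributes at most $(N+1)e^{-Nq^2/4}$.

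We next show that, whp under $P_{\mathbf 1}$, all remaining words contribute an exponentially small amount. Let $P^\mu$ be the Gaussian law obtained from $P_{\mathbf 1}$ by omitting the factors $f$. By (iii) and the law of large numbers, whp under $P_{\mathbf 1}$,

$$dP_{\mathbf 1}/dP^\mu\le e^{O(\varepsilon)N},\qquad H(\mathbf 1)=N[\mu+o(\varepsilon)]. \tag{15}$$

Since $\varepsilon=o(\delta_2)$, we may discard polynomially many events of $P^\mu$-probability at most $e^{-\delta_2N/400}$. We call such events negligible. The Gaussian estimates below are made under $P^\mu$.

*Step 2: $\delta_2\le\delta\le\delta_1$.* Put $\Delta=1-M^{-1}\sum_I\sigma_I$. By (6), $\Delta\ge\delta\sqrt p/2$. The difference $H(\sigma)-H(\mathbf 1)$ has mean $-\mu N\Delta$ and variance $2N\Delta$. Summing over the words at distance $\delta N$,

$$\mathbb E\Big(\sum_\sigma e^{\mu[H(\sigma)-H(\mathbf 1)]}\Big)^{1/2}\le e^{N[\operatorname{ent}(\delta)-\mu^2\Delta/4]}\le e^{-N\Delta/100}.$$

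For $\delta\le p^{-2}$, the last step holds because $\mu^2\Delta/4=(1+o(1))p\delta\ln2$ and $\operatorname{ent}(\delta)\le(0.9+o(1))p\delta\ln2$. For larger $\delta$ it holds because $\operatorname{ent}(\delta)=o(\Delta)$. Outside a negligible event, the sum is therefore at most $e^{-N\Delta/100}$.

For $i\notin S$, (12) shows that $(U_\sigma J)_i$ has limiting mean $\mu[\sqrt p\,R^{p-1}(1-R)+R^p]\ge0$. These coordinates are independent. Each has $s_i(\sigma)\le-k+1$ with probability at most $\Phi(-k+3)\le2^{-0.99p}$. The probability that this happens at $20\delta N$ or more such sites, for some $\sigma$, is at most $e^{N\operatorname{ent}(\delta)}2^{-1.8p\delta N}$, which is negligible.

By (ii) we then have $\prod_if(a_i,s_i(\sigma))\le e^{4\varepsilon N}3^{21\delta N}$. Together with (15), this bounds the contribution at distance $\delta N$ by
$$\exp N[O(\varepsilon)+O(\delta)-\Delta/100]\le e^{-N\Delta/200}.$$

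*Step 3: $\delta\le\delta_2$.* Outside negligible events, all words in this range satisfy

$$|H(\sigma)-H(\mathbf 1)|\le O^*\big(\sqrt{\delta\delta_2}\big)N, \tag{16}$$

$$\sum_{i\in S}[h_i(\mathbf 1)+h_i(\sigma)]\le O^*(\delta_2^{3/2})N, \tag{17}$$

$$\sum_{i\notin S}[h_i(\sigma)-h_i(\mathbf 1)]^2\le O^*(\delta)N. \tag{18}$$

The Gaussian variable in (16) has mean and variance $O^*(\delta)N$. The one in (17) involves only bonds with $|I\cap S|\ge2$, so it has mean and variance $O^*(\delta^2)N$. There are at most $e^{p\delta_2N}$ words, so it suffices to allow $\sqrt{4p\delta_2N}$ standard deviations.

In (18), each difference has mean $O^*(\delta)$. The covariance matrix of the differences has absolute row sums at most $4p^3\delta$. A standard Gaussian vector in $\mathbb R^N$ has squared length above $9N$ with probability at most $e^{-2N}$, and a union bound gives (18).

By (12), (15) and (16),

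$$h_i(\sigma)=\sqrt{p_N}\,[s_i(\sigma)+k]+O^*(\delta_2). \tag{19}$$

Suppose $W_\sigma>0$. Then every $s_i(\sigma)+k$ is nonnegative, as is every $s_i(\mathbf 1)+k$. So (17) and (19) give

$$\sum_{i\in S}[s_i(\mathbf 1)+k]\le O^*(2^{-1.35p})N.$$

Since $f\le3$, whp only $O(2^{-1.2p})N$ sites have $s_i(\mathbf 1)+k\le2^{-0.2p}$. It follows that $\delta\le O^*(2^{-1.15p})\le\delta_3$. In other words, every nearby word with positive weight is much closer than $\varepsilon N$.

There are $e^{o(\varepsilon)N}$ words with $\delta\le\delta_3$. For each of them, (16) gives $H(\sigma)=H(\mathbf 1)+o(\varepsilon)N$. By (18) and (19), $|s_i(\sigma)-s_i(\mathbf 1)|\le p^{-4}$ at all but $O^*(\delta_3)N$ sites. Hence, by (ii),

$$\prod_if(a_i,s_i(\sigma))\le6^{o(\varepsilon)N}\prod_if^*(a_i,s_i(\mathbf 1)).$$

By the law of large numbers and (iii), this range contributes at most

$$\exp N\big[-\ln2+\tfrac12\mu^2+\mathbb E_\nu\ln f^*+o(\varepsilon)\big]\le e^{-c\varepsilon N/4}.$$

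*Step 4: $R\le-1+2\delta_1$.* For even $p$, use $W_{-\sigma}=W_\sigma$. For odd $p$, the mean of $H(\sigma)$ is negative, and there are at most $e^{N\operatorname{ent}(\delta_1)}$ words. Outside a negligible event they all have $H(\sigma)\le N/10$. Their contribution is at most $\exp N[\ln\frac34+\mu/10+o(1)]$, which is exponentially small.

*Conclusion.* Steps 1–4 prove (14). Let $A_{\mathbf 1}$ be the event that the words of Steps 2–4 contribute at most $1/N$, and let $A_\sigma$ be its gauge image. Put $\widetilde W=2^{-N}\sum_\sigma W_\sigma1_{A_\sigma}$. Then $\mathbb E_P\widetilde W=P_{\mathbf 1}(A_{\mathbf 1})\to1$. By Step 1,

$$\limsup_N\mathbb E_P\widetilde W^2\le\limsup_N\mathbb E_{P_{\mathbf 1}}\Big[1_{A_{\mathbf 1}}2^{-N}\sum_\sigma W_\sigma\Big]\le1.$$

So $\widetilde W\to1$ in $L^2(P)$. The omitted terms are nonnegative and their mean tends to zero. ∎

## Two Adversaries

### Strengthening the weak spins

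We prove the lower bound in (B). Let $\frac12\lambda^2=\ln2-(e+c)\varepsilon$ and take $x=\mathbf 1$. The coordinates of $g=U_{\mathbf 1}J-\lambda\mathbf 1$ are independent standard normals. The adversary will raise the lowest of them.

By (7) there is $g_0=-k+(1+o(1))/k$ with $\Phi(g_0)=\varphi(g_0)(g_0+k)$. This says that the tangent to $\Phi$ at $g_0$ vanishes at $-k$. Define

$$t(y)=-k+\Phi(y)/\varphi(g_0)\quad(y\le g_0),\qquad t(y)=y\quad(y>g_0).$$

Since $\Phi$ is convex on the negative axis, $t(y)\ge y$. Relative to the standard normal law, $t(g_i)$ has density $f(s)$ equal to $0$ below $-k$, to $\varphi(g_0)/\varphi(s)$ on $[-k,g_0]$, and to $1$ above $g_0$. We use this $f$, with no dependence on $a$. From (7),

$$\mathbb E_\nu s=\frac\varepsilon k\Big[\int_0^1eu\,du-\int_{-\infty}^1ue^u\,du+o(1)\Big]=\Big(\frac e2+o(1)\Big)\frac\varepsilon k,$$

$$\mathbb E_\nu\ln f^*=\varepsilon\Big[\int_0^1e(1-u)\,du+o(1)\Big]=\Big(\frac e2+o(1)\Big)\varepsilon.$$

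Put $v_i=t(g_i)-g_i\ge0$ and $\kappa=(1+1/p)\sqrt p\;\mathbb E_\nu s$, and set

$$J'=J+U_{\mathbf 1}^T(v+\kappa\mathbf 1).$$

If $\bar v$ is the average of the $v_i$, then

$$J'_I-J_I=\sqrt w\Big[\sum_{i\in I}\frac{v_i-\bar v}{\sqrt{p_N}}+\bar v+\kappa\Big]\ge\sqrt w\Big[\kappa-\frac{p\bar v}{\sqrt{p_N}}\Big].$$

Since $\bar v\to\mathbb E_\nu s$, condition (3) holds whp. When it fails, the adversary does nothing. The law of $J'$ is thus asymptotically $P_x$ in total variation, with $\mu=\lambda+\kappa$. Moreover

$$\tfrac12\mu^2+\mathbb E_\nu\ln f^*=\tfrac12\lambda^2+(e+o(1))\varepsilon,$$

so Lemma 3 applies.

Fix any $r>0$ and put $q=r^2/2$. Call $x$ *isolated* if (14), centered at $x$, holds for $J'$. The message is isolated whp. Given a word $y$, let $\omega$ be the total weight $2^{-N}\sum W_x$ of the isolated $x$ with $R(x,y)\ge r$.

Two independent samples from these weights, once normalized, have expected overlap at least $r^2$, by Cauchy–Schwarz. They therefore have overlap at least $q$ with probability at least $q$. Isolation now gives $q\omega\le e^{-\eta N}$. Apply this to $\pm y$ for each $y$ in the list, and integrate over $J'$ with respect to $P$. The probability that the message is isolated and the decoder succeeds is at most $2Lq^{-1}e^{-\eta N}$. This completes (B).

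### Hiding a second message

We prove the lower bound in (A). Let $\frac12\lambda^2=\ln2-(1+c)\varepsilon$. As in the symmetrization argument for arbitrarily varying channels [19], the aim is an output that is symmetric between $x$ and a decoy.

The adversary can overwrite the bonds on which the two words agree. The difficulty is to make the other bonds favor neither word. For this we need a law $\nu$ as in Lemma 3 under which $a-s$ is symmetric.

**The law $\nu$.** Put $d=(\ln p)/k$ and

$$B=\{|a|\le k/2,\ -k-d\le s<-k\},\qquad D_0=\{s<-k\}\setminus B,\qquad D=D_0\cup(-D_0).$$

Let $\gamma_{jl}$ be the translate of $\gamma|_B$ by $(jd,ld)$. Let $m(a)=\gamma(D\mid a)/\gamma(|s|\le1)$, which is even in $a$ and at most $3\varepsilon$. Define

$$\nu=\gamma-\big(\gamma_{00}-\gamma_{01}-\gamma_{11}+\gamma_{12}\big)-\big(1_D-m(a)1_{|s|\le1}\big)\gamma. \tag{20}$$

The first bracket has zero image under each of the maps $(a,s)\mapsto a$ and $(a,s)\mapsto a-s$. The second has zero image under the first map, and is invariant under $(a,s)\mapsto(-a,-s)$. Hence $a$ is standard normal, $a-s$ is symmetric, and $\mathbb E_\nu s=0$.

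The density $f=d\nu/d\gamma$ vanishes on $B\cup D$, which contains $\{s<-k\}$. By (7), $\gamma(D)=o(\varepsilon)$ and $\gamma(B\cup D)=(1+o(1))\varepsilon$. The three shifted measures lie in the strip $-k\le s<-k+2d$, and their densities relative to $\gamma$ are $O(p^{j/2-l})=O(p^{-1/2})$. So $\nu$ is a probability measure satisfying (ii).

Off $B\cup D$ we have $|f-1|=O(p^{-1/2})$, and $\mathbb E_\gamma|f-1|=O(\varepsilon)$. Therefore

$$\mathbb E_\nu\ln f\le\mathbb E_\gamma(f-1)^2=(1+o(1))\varepsilon.$$

Replacing $f$ by $f^*$ adds only $o(\varepsilon)$. Indeed the strip has mass $O(p^2\varepsilon)$, and $f$ has bounded slope between its jumps. The $p^{-4}$-neighborhoods of the jumps in $s$ in the strip have mass $O(kp^{-2}\varepsilon)$. The jumps at $s=\pm1$ contribute $O(p^{-4}\varepsilon)$. Thus Lemma 3 applies with $\mu=\lambda$.

**The adversary.** Take $x=\mathbf 1$. Draw a fresh standard normal $a'\in\mathbb R^N$, and set

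$$a=U_{\mathbf 1}J-\lambda\mathbf 1,\qquad\widetilde J=J+U_{\mathbf 1}^T(a'-U_{\mathbf 1}J).$$

The signal in $J$ is $\lambda U_{\mathbf 1}^T\mathbf 1$, so $(a,\widetilde J)$ has law $P$. The adversary picks $\sigma$ with probability proportional to $W_\sigma(a,\widetilde J)$, or uniformly if all weights vanish. It delivers

$$J'_I=\max(N,J_I)\quad\text{if }\sigma_I=1,\qquad J'_I=J_I\quad\text{if }\sigma_I=-1.$$

This obeys (3), and whp all the maxima equal $N$.

**Symmetry of the untouched bonds.** By Lemma 3, up to a vanishing error in total variation, $\sigma$ is uniform and, given $\sigma$, the law of $(J,a')$ is tilted by $W_\sigma$. We may therefore assume $|R(\sigma,\mathbf 1)|\le N^{-1/3}$, and then $\|T_\sigma\|\le N^{-5}$ by (13). With $s=U_\sigma\widetilde J-\lambda\mathbf 1$, the tilted density relative to the standard Gaussian law of $(J,a')$ is

$$\Psi(a,s)=e^{\lambda\sum_i(a_i+s_i)+N\lambda^2}\prod_if(a_i,s_i).$$

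The matrices $V_\pm=[2(\mathrm{Id}\pm T_\sigma)]^{-1/2}(U_{\mathbf 1}\pm U_\sigma)$ have orthonormal rows, supported on the bonds with $\sigma_I=\pm1$ respectively. Put

$$a^\circ=\frac{V_+J+V_-J}{\sqrt2}-\lambda\mathbf 1,\qquad s^\circ=\frac{V_+J-V_-J}{\sqrt2}-\lambda\mathbf 1.$$

Then $\Psi(a^\circ,s^\circ)$ is also a probability density. We claim that it is close to $\Psi(a,s)$ in total variation.

Under the tilted law, the vectors $U_{\mathbf 1}J$, $U_\sigma J$ and $a'$ have length at most $N$ whp. This follows from Gaussian tails and $\mathbb E_PW_\sigma^2\le e^{4N}$. Hence $(a^\circ,s^\circ)$ is within $N^{-3}$ of $(a,s)$.

The pairs $(a_i,s_i)$ have law $\nu$. So whp none is within $N^{-2}$ of the finitely many lines on which $f$ jumps. Between these lines, $\ln f$ is Lipschitz on the support of $f$. Therefore $\Psi(a^\circ,s^\circ)/\Psi(a,s)\to1$ in probability, which proves the claim.

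Under the new density, the pairs $(a_i^\circ,s_i^\circ)$ are independent with law $\nu$. So $V_-J=(a^\circ-s^\circ)/\sqrt2$ is symmetric under a change of sign. The restriction of $J$ to $\{I:\sigma_I=-1\}$ is $V_-^TV_-J$ plus an independent centered Gaussian vector, and is symmetric too.

**Conclusion.** Undo the gauge transformation, and let $x'_i=x_i\sigma_i$. Where $x_I=x'_I$, the output is $Nx_I$. On the other bonds, exchanging $x$ and $x'$ amounts to a change of sign, which preserves the law. So $(x,x',J')$ and $(x',x,J')$ have asymptotically the same law in total variation.

Every word $y$ satisfies $|R(y,x)|+|R(y,x')|\le1+|R(x,x')|$, and $R(x,x')\to0$. Since $r>\frac12$, no word succeeds for both. Every unique decoder therefore has limiting success probability at most $\frac12$, which proves (4).

In particular (9) must fail at this $\lambda$. This gives the lower bound on $E_p$ and completes the proof of the Theorem. ∎

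## Concluding Remarks

The comparison of the message with the extreme level of the noise, used in [3] for independent levels, has an exact meaning at finite $p$. It gives the threshold of the ground state on the semirandom channel, and at large $p$ no unique decoder improves on it at order $\varepsilon$. The same comparison with erased spins allowed gives the optimal list threshold.

The optimality statements are asymptotic in $p$ and concern Gaussian noise. The decoders are exhaustive, and we make no claim of efficiency. For list sizes between $2$ and $2^{10p}$, the Theorem only places the constant between $1$ and $e$, and its dependence on $L$ remains open.
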